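# With Feedback, the Enhanced-Channel Bound Is Locally Tight for Almost Every Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact slope of the feedback capacity region at the single-user corners of almost every discrete memoryless broadcast channel (DMBC). It is the slope of the Ozarow–Leung outer bound, and an arbitrarily small feedback rate from one receiver attains it. For an open set of DMBCs we obtain an exact boundary segment. For vector Gaussian channels with perfect feedback, the bound is exact in a neighborhood of each nondegenerate corner, and it gives the entire capacity region when the two marginal channels are equivalent.

## I. Introduction

Feedback does not enlarge the capacity region of a physically degraded broadcast channel [1]. It can enlarge that of other channels [2], and general achievable regions are given in [3]–[5]. Wu and Wigger showed that any positive feedback rate helps on a large class of channels in which one receiver is strictly stronger than the other [6], [7].

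Much less is known about where the boundary of the feedback capacity region lies. The standard outer bound gives one receiver's outputs to the other [8]. It is tight for erasure channels whose erasures are known to both receivers [9], [10], and for some other channels with special structure [2], [4], [7]. For Gaussian channels, exact results are known in the high-SNR limit [11], within the class of linear schemes [12], and under physical degradation [13].

We show that this outer bound is locally correct in general. For almost every DMBC, the feedback capacity region contains a scaled copy of the outer bound that shares its corner $(C_1,0)$. This gives a single-letter formula for the slope at the corner, with no assumption on which receiver is stronger. For vector Gaussian channels we obtain exact arcs of the boundary, and in some cases the whole region. We do not determine the middle of the boundary for general channels.

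Our starting point is an idea of [6], [7]: information that Receiver 1 already knows can be sent to Receiver 2 at no cost to Receiver 1. There, the rate of this free link is at most $I(U;Y_2)-I(U;Y_1)$, so Receiver 2 has to be the stronger receiver. We show that feedback itself creates such a link, even towards a much weaker receiver. Consecutive inputs are correlated in a way that Receiver 2 can detect but that leaves the output law of Receiver 1 unchanged. The construction is related to posterior matching [15] and to the use of correlated consecutive inputs in [8], [14]. The Gaussian scheme also uses the Schalkwijk–Kailath recursion [16].

Logarithms are to base 2. We write $h$ for the binary entropy function and $a*b:=a(1-b)+(1-a)b$. For a pmf $P$ and a channel $W_1$, the output pmf is $PW_1$.

## II. Channel Model

A DMBC has finite alphabets $\mathcal X,\mathcal Y_1,\mathcal Y_2$, each of size at least two, and a law $W(y_1,y_2|x)$ with marginals $W_1$ and $W_2$. Independent uniform messages $M_1$ and $M_2$, of rates $R_1$ and $R_2$, are sent in $N$ channel uses. Receiver $i$ decodes $M_i$ from $Y_i^N$.

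As in [6], Receiver 1 feeds back a function of $Y_1^t$ after time $t$. The product of the sizes of the $N$ feedback alphabets is at most $2^{NR_{\rm FB}}$. Each input may depend on the messages and on the earlier feedback. The closure of the set of rate pairs achievable with vanishing error probability is $\mathcal C_{\rm FB}(R_{\rm FB})$. If the transmitter instead observes all past outputs of both receivers, the region is $\mathcal C_{\rm PFB}$.

In the *enhanced channel*, Receiver 2 observes $(Y_1,Y_2)$. This channel is physically degraded. With or without feedback, its capacity region $\mathcal C_{\rm Enh}$ consists of the nonnegative pairs that satisfy

$$R_1\le I(U;Y_1),\qquad R_2\le I(X;Y_1Y_2|U) \tag{1}$$

for some $U-X-(Y_1,Y_2)$ [1], [18]. Hence

$$\mathcal C_{\rm FB}(R_{\rm FB})\subseteq\mathcal C_{\rm PFB}\subseteq\mathcal C_{\rm Enh}. \tag{2}$$

Let $C_1>0$ be the capacity of $W_1$, and let $Q^*$ be its capacity-achieving output pmf. Recall that $D(W_1(\cdot|x)\|Q^*)\le C_1$ for all $x$, with equality on the support of every capacity-achieving input pmf.

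**Definition 1.** Receiver 1 is *overheard* if some capacity-achieving input pmf $P^*$ of $W_1$ gives

$$I(X;Y_2)>0\quad\text{and}\quad I(X;Y_2|Y_1)>0. \tag{3}$$

This holds for Lebesgue-almost every DMBC. Indeed, $P^*$ has at least two mass points. So it suffices that $W$ be strictly positive and that any two inputs induce different laws of $Y_2$, both unconditionally and given some value of $Y_1$. These requirements fail only on finitely many proper algebraic sets.

If $P^*$ has full support, as for binary inputs, then (3) fails only when $W_2$ has zero capacity or when $X-Y_1-Y_2$. In both cases the feedback capacity region is already known.

We also consider the *vector Gaussian channel*

$$Y_i=H_iX+Z_i,\qquad (Z_1,Z_2)\sim\mathcal N(0,\Sigma),\quad \Sigma\succ0,$$

with noise that is i.i.d. over time and the constraint $\sum_t \mathsf E\|X_t\|^2\le N\mathsf P$, where $\mathsf P>0$. Let $\Sigma_i$ be the covariance of $Z_i$, let $H$ be $H_1$ stacked on $H_2$, and put $G_i:=H_i^{\mathsf T}\Sigma_i^{-1}H_i$.

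For $K_U,K_V\succeq0$ with $\operatorname{tr}(K_U+K_V)\le\mathsf P$, let $X=U+V$ with independent centered Gaussian $U,V$ of these covariances, and define

$$r_1:=I(U;Y_1),\qquad r_2:=I(X;Y_1Y_2|U)=\tfrac12\log\det(I+\Sigma^{-1}HK_VH^{\mathsf T}). \tag{4}$$

Here $\mathcal C_{\rm Enh}$ is the set of nonnegative pairs dominated by a convex combination of pairs $(r_1,r_2)$ [17]. Again $\mathcal C_{\rm PFB}\subseteq\mathcal C_{\rm Enh}$, because feedback does not help on the enhanced channel [1], [13]. Definition 1 applies with the water-filling input $\mathcal N(0,K^*)$ of Receiver 1.

## III. Main Results

All statements concern the corner $(C_1,0)$. Exchanging the receivers, including the one that feeds back, gives the statements for the other corner.

For a pmf $P$ on $\mathcal X$, let $J(P):=I(X;Y_1Y_2)$ with $X\sim P$, and let $\ell(P):=C_1-D(PW_1\|Q^*)\ge0$. Define

$$\lambda^*:=\inf_{P:\,J(P)>0}\frac{\ell(P)}{J(P)}. \tag{5}$$

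This has the form of a reciprocal capacity per unit cost [19], where the cost is the rate lost by Receiver 1.

**Theorem 1.** Consider a DMBC in which Receiver 1 is overheard. There is a constant $c\in(0,1)$ such that, for every $R_{\rm FB}>0$ and $\gamma:=c\min\{1,R_{\rm FB}\}$,

$$(1-\gamma)(C_1,0)+\gamma\,\mathcal C_{\rm Enh}\ \subseteq\ \mathcal C_{\rm FB}(R_{\rm FB})\ \subseteq\ \mathcal C_{\rm Enh}. \tag{6}$$

If $F(R_2)$ is the largest $R_1$ with $(R_1,R_2)\in\mathcal C_{\rm FB}(R_{\rm FB})$, then

$$\lim_{R_2\downarrow0}\frac{C_1-F(R_2)}{R_2}=\lambda^*. \tag{7}$$

The same limit holds for $\mathcal C_{\rm PFB}$.

*Proof.* See Section IV. ∎

To first order, then, a little feedback from Receiver 1 is worth as much as handing all of its outputs to Receiver 2.

**Corollary 1.** Under the assumptions of Theorem 1, suppose that the infimum in (5) is attained by a pmf whose support lies in that of a capacity-achieving input. Then the boundary of $\mathcal C_{\rm FB}(R_{\rm FB})$ contains a segment of positive length of the line $R_1+\lambda^*R_2=C_1$.

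**Corollary 2.** Under the assumptions of Theorem 1, the sum capacity with feedback exceeds $C_1$. In particular, if Receiver 1 is more capable than Receiver 2, any positive feedback rate increases the sum capacity.

**Example 1.** Consider the binary symmetric broadcast channel with independent noises and crossover probabilities $p_1,p_2\in(0,\frac12)$. Then

$$\lambda^*=\frac{D_1}{D_1+D_2},\qquad D_i:=(1-2p_i)\log\frac{1-p_i}{p_i}. \tag{8}$$

For $p_1=p_2$, the first bits sent to Receiver 2 cost Receiver 1 one bit each without feedback, and exactly half a bit each with feedback.

**Example 2.** Consider the binary erasure broadcast channel with independent erasure probabilities $\delta_1,\delta_2\in(0,1)$. Here $\ell(P)=(1-\delta_1)H(P)$ and $J(P)=(1-\delta_1\delta_2)H(P)$. So the boundary contains a segment of the line

$$\frac{R_1}{1-\delta_1}+\frac{R_2}{1-\delta_1\delta_2}=1.$$

Unlike in [9], [10], neither receiver is assumed to know the other's erasures.

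**Remark 1.** Corollary 1 applies to a nonempty open set of DMBCs; see Section IV-D.

**Remark 2.** If Receiver 1 is the weaker receiver of a strictly less-noisy channel, (6) is implicit in the time-sharing argument of [6, Theorem 3]. That argument needs $I(X;Y_2)>C_1$ under $P^*$. It covers neither the corner of the stronger receiver nor channels with identical marginals.

The next theorem shows that Definition 1 is exactly the condition for a free link. In place of $M_2$, Receiver 2 now decodes a message $M_0$ of rate $R_0$.

**Theorem 2.** Consider a DMBC and let $R_{\rm FB}>0$.

1. Suppose Receiver 1 knows $M_0$ in advance. Some pair $(R_0,R_1)=(\rho,C_1)$ with $\rho>0$ lies in the capacity region if and only if Receiver 1 is overheard. The "only if" part holds even with perfect feedback from both receivers.
2. Suppose Receiver 1 must decode both $M_0$ and $M_1$. If it is overheard, then the boundary of the capacity region contains the segment $R_0+R_1=C_1$, $0\le R_0\le\rho$, for some $\rho>0$.

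*Proof.* See Section V. ∎

For Gaussian channels with perfect feedback, tangency improves to equality.

**Theorem 3.** Consider a vector Gaussian channel with $H_1\neq0$.

1. If Receiver 1 is overheard, there is an $\eta>0$ such that $\mathcal C_{\rm PFB}$ and $\mathcal C_{\rm Enh}$ coincide in the half-plane $R_1\ge C_1-\eta$.
2. If $G_2\succeq G_1$, they coincide in the half-plane $R_2\le R_1$.
3. If $G_1=G_2$, then, whatever the cross-covariance of the noises,
$$\mathcal C_{\rm PFB}=\big\{(R_1,R_2):\ (\max\{R_1,R_2\},\min\{R_1,R_2\})\in\mathcal C_{\rm Enh}\big\}.$$

*Proof.* See Section VI. ∎

## IV. Proof of Theorem 1

### A. A free link from Receiver 1 to Receiver 2

Let $(X,Y_1,Y_2)\sim P^*W$ satisfy (3).

*1) Two test functions.* Since $I(X;Y_2|Y_1)>0$, there is a $z\in\mathcal Y_2$ for which

$$\varphi(x,y):=\Pr(Y_2=z|X=x,Y_1=y)-\Pr(Y_2=z|Y_1=y)$$

is not almost surely zero. We set $\varphi:=0$ on pairs of probability zero. Since $I(X;Y_2)>0$, there is a $z'\in\mathcal Y_2$ for which

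$$\psi(x):=W_2(z'|x)-\Pr(Y_2=z')$$

is not almost surely zero. Both functions are bounded by 1 in absolute value, and

$$\mathsf E[\varphi(X,Y_1)|Y_1]=0,\qquad \mathsf E[\psi(X)]=0, \tag{9}$$

$$\mathsf E[\varphi\,\mathbb 1\{Y_2=z\}]=\mathsf E[\varphi^2]>0,\qquad \mathsf E[\psi\,\mathbb 1\{Y_2=z'\}]=\mathsf E[\psi^2]>0. \tag{10}$$

For $s\in\{-1,1\}$, we can therefore define a conditional pmf by

$$P_s(x'|x,y):=P^*(x')\big(1+s\,\varphi(x,y)\psi(x')\big).$$

*2) A two-slot channel.* Group the channel uses in pairs $(a,b)$. The input of a pair is $T=(X_a,f)$, where $f$ is a map from $\mathcal Y_1$ to $\mathcal X$. The transmitter sends $X_a$, Receiver 1 feeds back $Y_{1a}$, and the transmitter sends $X_b=f(Y_{1a})$. This defines an ordinary DMBC with input $T$ and outputs $\mathbf Y_i=(Y_{ia},Y_{ib})$.

Let $S$ be uniform on $\{-1,1\}$, and let $X_a\sim P^*$ be independent of $S$. Given $(S,X_a)$, draw the values $f(y)\sim P_S(\cdot|X_a,y)$ independently for $y\in\mathcal Y_1$.

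By (9), $X_b$ has law $P^*$ given $(S,Y_{1a})$. Hence $\mathbf Y_1\sim Q^*\times Q^*$ for both values of $S$. Moreover,

$$H(\mathbf Y_1|T)=H(Y_{1a}|X_a)+H(Y_{1b}|X_b)=2H(Y_1|X).$$

It follows that

$$I(T;\mathbf Y_1|S)=I(S,T;\mathbf Y_1)=2C_1. \tag{11}$$

On the other hand, (10) gives

$$\Pr\big(\mathbf Y_2=(z,z')\,\big|\,S=s\big)=\Pr(Y_2=z)\Pr(Y_2=z')+s\,\mathsf E[\varphi^2]\,\mathsf E[\psi^2].$$

This depends on $s$, so

$$\kappa:=\tfrac12 I(S;\mathbf Y_2)>0. \tag{12}$$

*3) Codebook generation.* For each value $m_0$ of $M_0$, draw $S^n(m_0)$ i.i.d. For each pair $(m_0,m_1)$, draw $T^n(m_0,m_1)$ conditionally i.i.d. given $S^n(m_0)$. The transmitter applies $T^n(M_0,M_1)$ to $n$ pairs of slots.

*4) Decoding.* Receiver 2 looks for the unique $m_0$ such that $S^n(m_0)$ is jointly typical with $\mathbf Y_2^n$. If Receiver 1 knows $M_0$, it looks for the unique $m_1$ such that $(S^n(M_0),T^n(M_0,m_1),\mathbf Y_1^n)$ is typical. Otherwise it searches over all pairs $(m_0,m_1)$.

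*5) Analysis.* Measure rates per channel use. By the packing lemma [18], (11) and (12), the error probability tends to zero if

$$R_0<\kappa\quad\text{and}\quad\begin{cases}R_1<C_1,&\text{when Receiver 1 knows }M_0,\\ R_0+R_1<C_1,&\text{when it does not.}\end{cases} \tag{13}$$

Averaged over the codebook, the error probability is the same for all message values. So $M_0$ may have any distribution, as long as it is independent of the codebook. The scheme uses $L/2$ feedback bits per channel use, where $L:=\log|\mathcal Y_1|\ge1$.

### B. Proof of (6)

The second inclusion is (2). For the first, set

$$c:=\frac{\kappa}{L(\kappa+L)}.$$

Fix $0<\gamma'<\gamma$. Since $\gamma(1+L/\kappa)L=\min\{1,R_{\rm FB}\}$, we can choose $\beta$ with

$$\beta\kappa>\gamma'L,\qquad(\gamma'+\beta)L<\min\{1,R_{\rm FB}\}. \tag{14}$$

Let $(R_1',R_2')$ be achievable without feedback on the enhanced channel. Transmission has three phases, with independent messages and codebooks.

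*Phase I, of length $\gamma'N$.* The transmitter uses a code of rates $(R_1',R_2')$ for the enhanced channel. Receiver 1 decodes its part and feeds back all of its outputs.

*Phase II, of length $\beta N$.* The transmitter uses the scheme of Section IV-A, with $M_0$ equal to the Phase I outputs of Receiver 1. Receiver 1 knows $M_0$, so it obtains fresh data at any rate below $C_1$. By (14), the rate $\gamma'L/\beta$ of $M_0$ is below $\kappa$, so Receiver 2 recovers $M_0$. It then holds both output sequences of Phase I and runs the decoder of the enhanced channel.

*Phase III, the remaining time.* The transmitter uses a single-user code for Receiver 1, at any rate below $C_1$.

The total feedback rate is $(\gamma'+\beta/2)L<R_{\rm FB}$, and the error probability vanishes by the union bound. The rates approach $(1-\gamma')(C_1,0)+\gamma'(R_1',R_2')$. Letting $\gamma'\uparrow\gamma$ and taking the closure proves (6).

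### C. Proof of (7) and of the corollaries

Let $E(R_2)$ be the largest $R_1$ with $(R_1,R_2)\in\mathcal C_{\rm Enh}$. This function is concave, with $E(0)=C_1$. By (6), for small $R_2>0$,

$$\frac{C_1-E(R_2)}{R_2}\le\frac{C_1-F(R_2)}{R_2}\le\frac{C_1-E(R_2/\gamma)}{R_2/\gamma}.$$

By concavity, both outer terms converge to $\inf_{R>0}(C_1-E(R))/R$. By (2), the same bounds hold for $\mathcal C_{\rm PFB}$. It remains to show that this infimum equals $\lambda^*$.

For any $(U,X)$, write $P_u$ for the law of $X$ given $U=u$. Then

$$I(U;Y_1)=C_1-\mathsf E[\ell(P_U)]-D(P_{Y_1}\|Q^*),\qquad I(X;Y_1Y_2|U)=\mathsf E[J(P_U)]. \tag{15}$$

Since $\ell\ge\lambda^*J$, we have $R_1+\lambda^*R_2\le C_1$ throughout $\mathcal C_{\rm Enh}$.

Conversely, fix $P$ with $J(P)>0$. With probability $\epsilon$, let $U$ be a special symbol and let $X\sim P$. Otherwise let $U=X\sim P^*$. Then $P_{Y_1}=(1-\epsilon)Q^*+\epsilon PW_1$, whose divergence from $Q^*$ is $O(\epsilon^2)$ because $PW_1\ll Q^*$. By (15),

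$$\big(C_1-\epsilon\,\ell(P)-O(\epsilon^2),\ \epsilon J(P)\big)\in\mathcal C_{\rm Enh}.$$

Letting $\epsilon\downarrow0$ and optimizing over $P$ proves (7). ∎

For Corollary 1, let $P$ attain (5), and let $\tilde P$ be a capacity-achieving input whose support contains that of $P$. Fix $\epsilon\in(0,1)$ with $\epsilon P\le\tilde P$. In the construction above, replace $P^*$ by $(\tilde P-\epsilon P)/(1-\epsilon)$. Now $P_{Y_1}=Q^*$, so $(C_1-\epsilon\ell(P),\epsilon J(P))$ lies in $\mathcal C_{\rm Enh}$ and on its supporting line $R_1+\lambda^*R_2=C_1$. The corollary follows from (6) and convexity.

For Corollary 2, note that $(0,J(P^*))\in\mathcal C_{\rm Enh}$ and that $J(P^*)>C_1$ by (3). So (6) gives the sum rate $(1-\gamma)C_1+\gamma J(P^*)>C_1$. If Receiver 1 is more capable, the sum capacity without feedback is $C_1$ [20].

### D. Proofs of Example 1 and Remark 1

For binary inputs, $\ell(P)=I(X;Y_1)$. In Example 1, let $X\sim{\rm Bern}(\alpha)$ with $\alpha\le\frac12$, and put $I_i(\alpha):=h(\alpha*p_i)-h(p_i)$.

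Consider first $g(\alpha):=I_2(\alpha)-D_2\alpha(1-\alpha)$. It satisfies $g(0)=g'(0)=g'(\frac12)=0$, and $g''$ is increasing on $[0,\frac12]$. Thus $g'$ is convex, so $g'\le0$ and $g\le0$. By symmetry $g\le0$ on $[0,1]$. Applying this to the posterior law of $X$ given $Y_1$ yields

$$I(X;Y_2|Y_1)\le D_2\,\mathsf E[\operatorname{Var}(X|Y_1)]. \tag{16}$$

Next, put $y:=\alpha*p_1$, $v:=y(1-y)$ and $v_0:=p_1(1-p_1)$. Let

$$\Lambda(v):=\frac{dh(y)}{dv}=\frac{1}{1-2y}\log\frac{1-y}{y}.$$

A direct computation gives $D_1\mathsf E[\operatorname{Var}(X|Y_1)]=\Lambda(v_0)v_0(1-v_0/v)$. With $t:=1-2y$, the product $v\Lambda(v)$ is a positive multiple of

$$(1-t^2)\frac{\operatorname{artanh}t}{t}=1-\sum_{k\ge1}\frac{2t^{2k}}{4k^2-1}.$$

So $v\Lambda(v)$ increases with $v$, and $\Lambda(v)\ge\Lambda(v_0)v_0^2/v^2$ for $v\ge v_0$. Integrating from $v_0$ gives

$$I_1(\alpha)\ge D_1\mathsf E[\operatorname{Var}(X|Y_1)].$$

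Together with (16), this shows $J\le(1+D_2/D_1)\ell$. As $\alpha\downarrow0$, we have $\ell/\alpha\to D_1$ and $J/\alpha\to D_1+D_2$. This proves (8).

For Remark 1, consider strictly positive binary-input DMBCs with $C_1>0$. The ratio $\ell/J$ extends continuously to $\alpha\in[0,1]$, jointly in $\alpha$ and $W$. Hence the channels for which it is smaller at $\alpha=\frac12$ than at both endpoints form an open set. On this set the infimum in (5) is attained at an interior point. Condition (3) is also open.

To see that the set is nonempty, let $W_1$ be a binary symmetric channel with crossover probability $\epsilon$, followed by an erasure of probability $\delta\in(0,1)$. Let $W_2$ be an independent binary symmetric channel with crossover probability $p\in(0,\frac12)$. As $\epsilon\downarrow0$, the ratio tends to 1 at the endpoints. At $\alpha=\frac12$ it tends to $(1-\delta)/(1-\delta h(p))<1$.

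## V. Proof of Theorem 2

Suppose Receiver 1 is overheard. Use the scheme of Section IV-A during a fraction $\beta:=\min\{1,2R_{\rm FB}/L\}$ of the time, and a single-user code otherwise. By (13), both achievability claims hold with $\rho:=\beta\min\{\kappa,C_1\}$. In Statement 2, the bound $R_0+R_1\le C_1$ holds because feedback does not increase the capacity of $W_1$.

For the converse in Statement 1, assume perfect feedback and put $U_t:=(M_0,Y_1^{t-1},Y_2^{t-1})$. Since the channel is memoryless,

$$I(M_1;Y_1^N|M_0)\le\min\Big\{\sum_t I(X_t;Y_{1,t}),\ \sum_t I(X_t;Y_{1,t}Y_{2,t}|U_t)\Big\},$$

$$I(M_0;Y_2^N)\le\sum_t I(U_t;Y_{2,t}).$$

Apply Fano's inequality, introduce a time-sharing variable, and bound the cardinality of $U$ by the support lemma [18]. By compactness, if $(\rho,C_1)$ lies in the capacity region, then some $U-X-(Y_1,Y_2)$ satisfies

$$C_1\le I(X;Y_1),\qquad C_1\le I(X;Y_1Y_2|U),\qquad \rho\le I(U;Y_2).$$

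In particular, $P_X$ achieves the capacity of $W_1$. If Receiver 1 is not overheard, one of two cases occurs.

- If $I(X;Y_2)=0$, then $\rho=0$.
- If $I(X;Y_2|Y_1)=0$, then $U-X-Y_1-Y_2$. Hence $C_1\le I(X;Y_1|U)=C_1-I(U;Y_1)$, and $\rho\le I(U;Y_2)\le I(U;Y_1)=0$. ∎

## VI. Proof of Theorem 3

Only achievability needs proof. Fix $(K_U,K_V)$. All rates below are continuous in these matrices, so we may assume $\operatorname{tr}(K_U+K_V)<\mathsf P$.

The input is $X=U+V$. The inner signal $V$ will be designed so that $U$ sees the memoryless *outer channel*

$$Y_i=H_iU+Z_i',\qquad Z'=(Z_1',Z_2')\sim\mathcal N(0,\Sigma+HK_VH^{\mathsf T}). \tag{17}$$

### A. Common messages on the outer channel

Call $\rho\in[0,r_1]$ *admissible* if a random feedback code on (17), with input covariance $K_U$, can reliably deliver both of the following:

- a common message to both receivers, of any rate $R_0<\rho$ or of rate $R_0=0$;
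- a private message to Receiver 1, of any rate below $r_1-R_0$.

We use two choices of $\rho$.

*1) A stronger Receiver 2.* If $G_2\succeq G_1$, then $Y_1$ is a stochastically degraded version of $Y_2$, so $I(U;Y_2)\ge r_1$. Both receivers can decode an i.i.d. Gaussian codebook of any rate below $r_1$. Thus $\rho=r_1$ is admissible.

*2) The general case.* We adapt Section IV-A. Fix unit vectors $\xi$ and $\zeta$. Let $U_a\sim\mathcal N(0,K_U)$, and define

$$\tilde U:=U_a-\mathsf E[U_a|Y_{1a}],\qquad \Gamma:=\frac{\zeta^{\mathsf T}\tilde U}{\mathsf P}\,K_U\xi .$$

The vector $\Gamma$ is Gaussian and independent of $Y_{1a}$. Its covariance is at most $K_U$, because $\operatorname{Var}(\zeta^{\mathsf T}\tilde U)\le\mathsf P$ and $K_U\xi\xi^{\mathsf T}K_U\preceq\mathsf PK_U$.

In slot $b$, send $U_b=S\Gamma+U'$. Here $S$ is a uniform sign, $U'\sim\mathcal N(0,K_U-\operatorname{Cov}\Gamma)$, and $S,U_a,U'$ are independent. Put $T:=(U_a,U')$.

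Given $(S,Y_{1a})$, the input $U_b$ is $\mathcal N(0,K_U)$. As in (11),

$$I(T;\mathbf Y_1|S)=I(S,T;\mathbf Y_1)=2r_1 .$$

Superposition coding as in Section IV-A shows that $\rho=\min\{\kappa,r_1\}$ is admissible, where $\kappa:=\frac12I(S;\mathbf Y_2)$.

Given $S$, the vector $\mathbf Y_2$ is Gaussian with a nonsingular covariance that depends continuously on $(K_U,K_V)$. Hence $\kappa$ is continuous. Moreover,

$$\operatorname{Cov}(Y_{2b},Y_{2a}|S)=\frac S{\mathsf P}\,H_2K_U\xi\,\zeta^{\mathsf T}\operatorname{Cov}(U_a,Y_{2a}|Y_{1a}).$$

At $(K_U,K_V)=(K^*,0)$, condition (3) says that $H_2K^*\ne0$ and $\operatorname{Cov}(X,Y_2|Y_1)\ne0$. If Receiver 1 is overheard, we can therefore choose $\xi$ and $\zeta$ so that $\kappa(K^*,0)>0$.

### B. The inner signal

Write $K_V=\sum_jq_jq_j^{\mathsf T}$ with the vectors $\Sigma^{-1/2}Hq_j$ mutually orthogonal. Discard any $q_j$ with $Hq_j=0$, since it does not affect the outputs. Put $\Sigma^{-1/2}Hq_j=\sqrt{s_j}\,e_j$ with orthonormal $e_j$. Then $r_2=\sum_j\frac12\log(1+s_j)$.

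A block consists of the slots $t=0,1,\dots,n$, with $U_0=0$ and $V_t=\sum_jv_{j,t}q_j$. From the feedback, the transmitter computes

$$w_{j,t}:=e_j^{\mathsf T}\Sigma^{-1/2}(Y_t-HU_t)=\sqrt{s_j}\,v_{j,t}+z_{j,t}, \tag{18}$$

where $Y_t=(Y_{1,t},Y_{2,t})$ and the $z_{j,t}$ are i.i.d. standard Gaussian.

In slot 0 it sends message points $v_{j,0}=\theta_j\in[0,1)$. It then runs the Schalkwijk–Kailath recursion

$$v_{j,1}=z_{j,0},\qquad v_{j,t+1}=\sqrt{1+s_j}\,\Big(v_{j,t}-\frac{\sqrt{s_j}}{1+s_j}\,w_{j,t}\Big).$$

By induction, for $t\ge1$ the variable $v_{j,t}$ is standard Gaussian and independent of $w_{j,1},\dots,w_{j,t-1}$. Different components $j$ are independent, and the part of $\Sigma^{-1/2}(HV_t+Z_t)$ orthogonal to all $e_j$ is pure noise.

Thus $Z_t'=HV_t+Z_t$, for $t=1,\dots,n$, is i.i.d. with the law in (17). It depends only on the noise in this block. Also, $V_t$ is independent of $U_t$, so their powers add.

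Unrolling the recursion gives

$$\theta_j=\frac{w_{j,0}}{\sqrt{s_j}}-\sum_{t=1}^n(1+s_j)^{-(t+1)/2}\,w_{j,t}-\varepsilon_j,\qquad \varepsilon_j\sim\mathcal N\Big(0,\frac{(1+s_j)^{-n}}{s_j}\Big).$$

By (18), each $w_{j,t}$ is a linear function of $(Y_{1,t},U_t)$ plus a linear function of $Y_{2,t}$. Therefore

$$\theta_j=A_{1,j}+A_{2,j}-\varepsilon_j. \tag{19}$$

Receiver 2 can compute $A_{2,j}$ from its own outputs. The transmitter can compute $A_{1,j}$. So can Receiver 1, once it has decoded the outer code and hence knows $U_1,\dots,U_n$.

### C. Combining the two signals

Let $\rho$ be admissible and let $0<R_2<\min\{r_2,\rho\}$. Split $R_2=\sum_jR_{2,j}$ with $0<R_{2,j}<\frac12\log(1+s_j)$, and put $m_j:=\lfloor2^{nR_{2,j}}\rfloor$.

*1) Transmitter.* In each block, the message for Receiver 2 consists of digits $d_j\in\{0,\dots,m_j-1\}$. The message for Receiver 1 consists of digits $a_j\in\{0,\dots,4m_j-1\}$ and a private outer message of any rate below $r_1-R_2$. The message points are

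$$\theta_j:=\frac{(a_j+4d_j)\bmod 4m_j}{4m_j}.$$

At the end of the block, the transmitter forms

$$c_j:=\big(a_j-\lfloor4m_jA_{1,j}\rfloor\big)\bmod4m_j .$$

It sends $(c_j)_j$ as the common outer message of the next block. This message has rate $R_2+O(1/n)$, which is below $\rho$ for large $n$.

*2) Receiver 1.* It decodes both outer messages in every block. From $c_j$ and $A_{1,j}$ it recovers $a_j$. Its total rate is thus arbitrarily close to $r_1$.

*3) Receiver 2.* It decodes $c_j$. By (19),

$$4m_jA_{2,j}-c_j\equiv4d_j-\operatorname{frac}(4m_jA_{1,j})+4m_j\varepsilon_j\pmod{4m_j},$$

where $\operatorname{frac}$ is the fractional part. Since $4m_j\varepsilon_j\to0$ in probability, rounding to the nearest multiple of 4 recovers $d_j$ with probability tending to one.

*4) Analysis.* Use $B+1$ blocks with independent outer codebooks. The first common message is a constant, and the last block carries no new data. The messages of each block are independent of its codebook and of its noise $Z'$. For fixed $B$, the union bound shows that the error probability vanishes as $n\to\infty$.

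The power averaged over the codebooks is at most $\operatorname{tr}(K_U+K_V)+O(1/n)$, which stays bounded away from $\mathsf P$ for large $n$. By Markov's inequality, some deterministic codebooks meet both the power constraint and the error requirement. Letting $B\to\infty$ shows that $(r_1,\min\{r_2,\rho\})\in\mathcal C_{\rm PFB}$.

Each block may also be divided into sub-blocks that use different pairs $(K_U,K_V)$. The digits $c_j$ from all sub-blocks are then pooled and distributed over the outer codes of the next block. Writing bars for time averages, we obtain

$$\big(\bar r_1,\ \min\{\bar r_2,\bar\rho\}\big)\in\mathcal C_{\rm PFB}. \tag{20}$$

### D. Conclusion of the proof

Every $(R_1,R_2)\in\mathcal C_{\rm Enh}$ is dominated by some $(\bar r_1,\bar r_2)$. By (20), it suffices to show that $\bar\rho\ge R_2$.

For Statement 2, take $\rho=r_1$. Then $\bar\rho=\bar r_1\ge R_1\ge R_2$.

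For Statement 3, apply Statement 2 with both labelings of the receivers. When $G_1=G_2$, the two enhanced regions are mirror images of each other.

For Statement 1, take $\rho=\min\{\kappa,r_1\}$. We first note that $r_1=C_1$ holds only at $(K_U,K_V)=(K^*,0)$. Indeed, it requires $K_U+K_V=K^*$ and $H_1K_VH_1^{\mathsf T}=0$. Since the range of $K^*$ lies in the row space of $H_1$, these force $K_V=0$.

The function $\Delta:=\rho-r_2$ is continuous on the compact set of pairs $(K_U,K_V)$, and $\Delta_0:=\Delta(K^*,0)>0$. Hence there is an $\eta_0>0$ such that $\Delta\ge\Delta_0/2$ whenever $r_1\ge C_1-\eta_0$.

If $\bar r_1\ge C_1-\eta$, then the sub-blocks with $r_1<C_1-\eta_0$ occupy at most a fraction $\eta/\eta_0$ of the time. As $\Delta$ is bounded, $\bar\Delta>0$ for all sufficiently small $\eta$. Then $\bar\rho>\bar r_2\ge R_2$. ∎

## VII. Extensions: Noisy Feedback and Relaying

Theorem 1 remains valid, with a smaller $\gamma$, when Receiver 1 codes over an independent memoryless feedback channel of positive capacity. The two slots of a pair need not be adjacent, so we may transmit in this order:

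1. Phase I;
2. the first half of Phase III;
3. all $a$-slots of Phase II;
4. the second half of Phase III;
5. all $b$-slots of Phase II.

During each half of Phase III, Receiver 1 sends the required outputs with a channel code. For small enough $\gamma$, their rate is below the capacity of the feedback channel, so the additional error probability vanishes.

Theorem 2 also gives a capacity result for relay channels. Suppose that Receiver 1 is overheard and is the only destination, and that Receiver 2 is a relay with a noiseless link of rate $R_{\rm link}$ to it. The relay can decode $M_0$ and forward it, and Receiver 1 needs $M_0$ only when it decodes. For every $R_{\rm FB}>0$ and every $R_{\rm link}\le\rho$, the capacity therefore equals the cut-set bound $C_1+R_{\rm link}$.
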